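# Quillen's conjecture for $p$-solvable groups without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $p$-solvable group with $O_p(G)=1$. We give a short proof that the poset of nontrivial elementary abelian $p$-subgroups of $G$ has nonzero homology in top degree, with any nonzero coefficients. In particular, Quillen's conjecture holds for $p$-solvable groups. Earlier proofs use the classification of finite simple groups. Ours is a dimension count that needs only textbook facts on coprime action, the Hall–Higman lemma, and the homology sequence of a pair. It also gives a sharp lower bound for the top Betti number of a coprime extension.

## 1. Introduction

Let $G$ be a finite group and $p$ a prime. Write $\mathcal A(G)=\mathcal A_p(G)$ for the poset of nontrivial elementary abelian $p$-subgroups of $G$, identified with its order complex. If $G$ has $p$-rank $r$, this complex has dimension $r-1$. Quillen [Q] conjectured that $\mathcal A(G)$ is contractible only if $O_p(G)\ne1$. We give a new proof of the following theorem.

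**Theorem A.** *Let $G$ be a $p$-solvable group of $p$-rank $r$ with $O_p(G)=1$. Then $\widetilde H_{r-1}(\mathcal A(G);\Lambda)\neq0$ for every abelian group $\Lambda\ne0$. In particular, $\mathcal A(G)$ is not contractible.*

### Previous results

Quillen proved the solvable case [Q, Corollary 12.2]. He also observed that the $p$-solvable case reduces to groups $K\rtimes H$, where $H$ is an elementary abelian $p$-group acting faithfully on a $p'$-group $K$. Two proofs for these groups are known.

* Alperin's argument reduces to solvable $K$ and then constructs a sphere. See [Al], [AS, Theorem 0.5] and [Sm, Theorem 8.2.12].
* Díaz Ramos [D] builds explicit "constructible" cycles for a quotient of the generalized Fitting subgroup of $K$ and lifts them.

Both rely on the fact that a $p$-group of outer automorphisms of a nonabelian simple $p'$-group is cyclic. That fact is proved using the classification of finite simple groups (CFSG).

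Counting arguments had given partial results. Hawkes and Isaacs [HI] used the Euler characteristic to treat $p$-solvable groups with abelian Sylow $p$-subgroups. Díaz Ramos [D, Theorem 1.5] avoided the CFSG when every prime divisor of $|K|$ exceeds the rank of $H$.

A recent preprint [O] announces Quillen's conjecture for all finite groups. It builds on reductions that use the CFSG, one of which quotes the case $K\rtimes H$ as an input [P, Theorem 3.4].

### What is new

To our knowledge, the proof below is the first proof of Quillen's conjecture for all $p$-solvable groups that does not use the CFSG. It makes no use of simple groups, components, Fitting or Frattini subgroups, or the odd order theorem. It treats solvable and nonsolvable groups alike, and it assumes no earlier case of the conjecture.

The proof also gives a quantitative result. A *hyperplane* of an elementary abelian $p$-group $H$ is a subgroup $M$ of index $p$. When $H$ acts on a $p'$-group $K$, put
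$$n(M)=|C_K(M):C_K(H)|,$$
and call $M$ *active* if $n(M)>1$.

**Theorem B.** *Let an elementary abelian group $H$ of order $p^r$ act on a $p'$-group $K$. If $M_1,\dots,M_r$ are hyperplanes of $H$ with trivial intersection, then*
$$\dim\widetilde H_{r-1}(\mathcal A(K\rtimes H);\mathbb Q)\ \ge\ |K:C_K(H)|\,\prod_{i=1}^r\Big(1-\frac1{n(M_i)}\Big).$$
*If the action is faithful, the $M_i$ can be chosen active, so that the right side is positive.*

Theorem A contains the main results of [D] (Theorems 1.8 and 1.10 there), as well as the top-degree nonvanishing from which they are deduced. Our cycles are found by counting. We do not need, and do not claim, that they have the special constructible form used in [D].

Lemmas 1 and 2 below are standard, and we prove them for completeness. The new step is Proposition 3. The idea of comparing unknowns with equations appears in [D, Theorem 1.5]. The form of our induction was suggested by the Lovász local lemma and its version for subspaces [AKS].

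### Facts quoted

Beyond basic algebra and homology, we use four textbook facts. In (F1) and (F2), a $p$-group $H$ acts on a $p'$-group $K$, and $A$ is any subgroup of $H$.

* **(F1)** For each prime $q$, the group $K$ has an $H$-invariant Sylow $q$-subgroup $S$. For any such $S$, the group $C_S(A)$ is a Sylow $q$-subgroup of $C_K(A)$ [I, §3E].
* **(F2)** If $U\trianglelefteq K$ is $H$-invariant, then $C_{K/U}(A)=C_K(A)U/U$ [I, §3E].
* **(F3)** If $G$ is $p$-solvable and $O_p(G)=1$, then $C_G(O_{p'}(G))\le O_{p'}(G)$. This is the Hall–Higman lemma [I, Theorem 3.21].
* **(F4)** Order-preserving maps $f,g$ between posets are homotopic if $f(x)\le g(x)$ for all $x$ [Q, 1.3].

## 2. Two standard lemmas

**Lemma 1.** *Let an elementary abelian $p$-group $H$ act on a $p'$-group $K$. Let $M_1,\dots,M_k$, with $k\ge1$, be distinct hyperplanes that include all the active ones. Then*
$$K=\langle C_K(M_1),\dots,C_K(M_k)\rangle .$$
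*If $k=2$, then $K=C_K(M_1)C_K(M_2)$.*

*Proof.* The hypothesis says that $C_K(M)=C_K(H)$ for every hyperplane $M$ not in the list. It passes to $H$-invariant subgroups and, by (F2), to quotients.

We first show, by induction on $|S|$, that a $q$-group $S$ satisfying the hypothesis equals $C_S(M_1)\cdots C_S(M_k)$. Suppose $S\neq1$, and let $U$ be a minimal nontrivial $H$-invariant subgroup of $Z(S)$. Then $U$ is an irreducible $\mathbb F_qH$-module, so $H/C_H(U)$ is cyclic by Schur's lemma. Thus some hyperplane centralizes $U$, and by the hypothesis some $M_i$ does. Induction and (F2) give $S=C_S(M_1)\cdots C_S(M_k)U$. The central factor $U$ can be absorbed into $C_S(M_i)$.

Now apply this to an $H$-invariant Sylow $q$-subgroup $S$ of $K$, for each prime $q$. The first assertion follows. If $k=2$, then $M_1M_2=H$, so
$$|C_K(M_1)C_K(M_2)|=\frac{|C_K(M_1)|\,|C_K(M_2)|}{|C_K(H)|}.$$
By (F1), the $q$-part of this number is $|C_S(M_1)||C_S(M_2)|/|C_S(H)|=|S|$. Hence the number is $|K|$. ∎

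For $D<H$, we may apply Lemma 1 to $H/D$ acting on $C_K(D)$. The hyperplanes of $H/D$ correspond to the hyperplanes $M$ of $H$ that contain $D$, and the numbers $n(M)$ are unchanged.

Say that $G$ has *type $r$* if $G=K\rtimes H$, with $K$ a $p'$-group and $H$ elementary abelian of order $p^r$. By Sylow's theorem, every $p$-subgroup of such a group is $K$-conjugate to a subgroup of $H$. Put
$$V(G)=\widetilde H_{r-1}(\mathcal A(G);\mathbb Q),\qquad b(G)=\dim V(G).$$
Since $r-1$ is the top dimension, $V(G)$ is the space of $(r-1)$-cycles. Its elements are linear combinations of flags $A_1<\dots<A_r$ with $|A_i|=p^i$. So if $L\le G$ also has type $r$, then $V(L)$ is a subspace of $V(G)$. For $r=0$, the space $V(G)=\mathbb Q$ is spanned by the empty flag.

Let $r\geq1$, let $M$ be a hyperplane of $H$, and put $N=KM\trianglelefteq G$. Let $\mathcal P$ be the set of complements to $N$ in $G$, that is, the subgroups of order $p$ not contained in $N$. If $P\in\mathcal P$ lies in $H$, then $C_N(P)=C_K(P)M$. By conjugation, $C_N(P)$ has type $r-1$ for every $P\in\mathcal P$, and so $V(C_N(P))\subseteq V(N)$.

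For $z\in V(G)$ and $P\in\mathcal P$, define a chain $z_P$ of $\mathcal A(C_N(P))$ as follows. Its coefficient on $B_1<\dots<B_{r-1}$ is the coefficient of $z$ on $P<PB_1<\dots<PB_{r-1}$. The next lemma is the top end of an exact sequence of Segev and Webb [SW].

**Lemma 2.** *The sequence*
$$0\longrightarrow V(G)\xrightarrow{\ z\mapsto(z_P)\ }\bigoplus_{P\in\mathcal P}V(C_N(P))\xrightarrow{\ \text{sum}\ }V(N)$$
*is exact.*

*Proof.* We use rational coefficients. Let $X=\mathcal A(G)$ and
$$Y=X\setminus\mathcal P=\{A\in X:A\cap N\ne1\}.$$
By (F4), the retraction $\pi\colon Y\to\mathcal A(N)$ given by $A\mapsto A\cap N$ is a homotopy equivalence. So $\widetilde H_{r-1}(Y)=0$, and $\pi$ identifies $\widetilde H_{r-2}(Y)$ with $V(N)$.

The members of $\mathcal P$ are minimal in $X$. Hence a simplex of $X$ not in $Y$ consists of one $P\in\mathcal P$ followed by a possibly empty chain in $X_{>P}$. Deleting $P$ gives
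$$H_{r-1}(X,Y)\cong\bigoplus_{P\in\mathcal P}\widetilde H_{r-2}(X_{>P}),$$
and the connecting map is induced by the inclusions $X_{>P}\subseteq Y$. Finally, $\pi$ restricts to an isomorphism $X_{>P}\to\mathcal A(C_N(P))$, with inverse $B\mapsto PB$. The stated sequence is therefore part of the homology sequence of the pair $(X,Y)$. ∎

## 3. The key inequality

Keep the notation $G=K\rtimes H$, $N=KM$ and $\mathcal P$. We compare the sum of the dimensions of the subspaces $V(C_N(P))\subseteq V(N)$ with the dimension of their sum:
$$s=\sum_{P\in\mathcal P}\dim V(C_N(P)),\qquad d=\dim\sum_{P\in\mathcal P}V(C_N(P)).$$
By Lemma 2, $b(G)=s-d$.

**Proposition 3.** *We have $d\le s/n(M)$. Equivalently, $b(G)\ge\big(1-1/n(M)\big)s$.*

*Proof.* We use induction on $r\ge1$. The two cases depend on the following condition:

$(*)$ There are distinct active hyperplanes $M_1,M_2$, both different from $M$, with $M\cap M_1=M\cap M_2$.

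**Case 1: $(*)$ fails.** This case includes $r=1$ and does not use induction. We show that every subspace in the family $(V(C_N(P)))_{P\in\mathcal P}$ occurs at least $n(M)$ times. This gives $d\le s/n(M)$ at once.

Put $C=C_K(M)$. We claim that $C\,C_K(M')=C_K(M')\,C$ for every hyperplane $M'$. This is clear if $M'=M$ or $M'$ is not active, since then $C_K(M')\le C$. Otherwise put $D=M\cap M'$. As $(*)$ fails, no hyperplane containing $D$ other than $M$ and $M'$ is active. By Lemma 1 for $H/D$, the product $C\,C_K(M')$ is the group $C_K(D)$. This proves the claim.

Let $P\in\mathcal P$. Conjugation by $K$ permutes our family of subspaces, so we may assume $P\le H$. Put $L=C_K(P)$. If $r\ge2$, then Lemma 1 for $H/P$ shows that $L$ is generated by subgroups of the form $C_K(M')$. Hence $CL=LC$. This also holds for $r=1$, where $C=K$.

The Sylow $p$-subgroups of $C_N(P)=LM$ form the set
$$\{M^x:x\in L\}=\{M^x:x\in CL\}.$$
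Since $CL$ is a group, this set is invariant under conjugation by $C$. So for every $c\in C$, the groups $C_N(P^c)$ and $C_N(P)$ have the same $p$-subgroups, and therefore
$$V(C_N(P^c))=V(C_N(P)).$$
As $H=PM$, the number of distinct conjugates $P^c$ is $|C:C_C(P)|=|C_K(M):C_K(H)|=n(M)$, as required.

**Case 2: $(*)$ holds.** Put $M_0=M$ and $D=M\cap M_1=M\cap M_2$. For $i=0,1,2$, put
$$T=KD,\qquad N_i=KM_i,\qquad n_i=n(M_i).$$
Then $N_0=N$ and $n_1,n_2\ge2$. The $N_i/T$ are three distinct subgroups of order $p$ in $G/T\cong C_p\times C_p$.

Let $\mathcal E$ be the set of complements to $T$ in $G$, and let $\mathcal Q_i$ be the set of complements to $T$ in $N_i$. For $E\in\mathcal E$, the group $C_T(E)$ has type $r-2$. Put
$$V_E=V(C_T(E))\subseteq V(T),\qquad t=\sum_{E\in\mathcal E}\dim V_E.$$
We will show that $s\ge t$ and $d\le t/n_0$, which proves the proposition.

Each $E\in\mathcal E$ contains exactly one member of $\mathcal Q_i$, namely $E\cap N_i$. So, with $E$ always ranging over $\mathcal E$,
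$$t=\sum_{Q\in\mathcal Q_i}\ \sum_{E>Q}\dim V_E\qquad(i=0,1,2).\tag{1}$$

*Applying induction.* Let $i\neq j$ and $Q\in\mathcal Q_i$. We apply the proposition to the pair $(C_{N_j}(Q),\,C_T(Q))$ in place of $(G,N)$. After conjugating by an element of $K$, we may assume $Q\le M_i$. Then $QD=M_i$ and $QM_j=H$, and the pair is $(C_K(Q)M_j,\ C_K(Q)D)$. Its first member has type $r-1$, and the index playing the role of $n(M)$ is
$$|C_K(QD):C_K(QM_j)|=|C_K(M_i):C_K(H)|=n_i.$$
The complements $R$ to $C_T(Q)$ in $C_{N_j}(Q)$ correspond bijectively to the $E\in\mathcal E$ containing $Q$, via $E=QR$ and $R=E\cap N_j$. The centralizer of $R$ in $C_T(Q)$ is $C_T(E)$. So the two forms of the inductive hypothesis read
$$\dim\sum_{E>Q}V_E\ \le\ \frac1{n_i}\sum_{E>Q}\dim V_E,\tag{2}$$
$$b(C_{N_j}(Q))\ \ge\ \Big(1-\frac1{n_i}\Big)\sum_{E>Q}\dim V_E.\tag{3}$$

*Proof that $s\ge t$.* The sets $\mathcal Q_1$ and $\mathcal Q_2$ are disjoint subsets of $\mathcal P$. By (3) with $j=0$, and by (1),
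$$s\ \ge\sum_{Q\in\mathcal Q_1\cup\mathcal Q_2}b(C_N(Q))\ \ge\ \Big(1-\frac1{n_1}\Big)t+\Big(1-\frac1{n_2}\Big)t\ \ge\ t.$$

*Proof that $d\le t/n_0$.* By Lemma 2 for the pair $(N,T)$, the linear map $z\mapsto(z_Q)_{Q\in\mathcal Q_0}$ is injective on $V(N)$. Suppose $z\in V(C_N(P))$ for some $P\in\mathcal P$. Then $P$ centralizes every subgroup in every flag occurring in $z$. So $z_Q=0$ unless $P$ centralizes $Q$. If $P$ does centralize $Q$, then $PQ\in\mathcal E$ and the cycle $z_Q$ lies in $V_{PQ}$. Our map therefore restricts to an injection
$$\sum_{P\in\mathcal P}V(C_N(P))\ \hookrightarrow\ \bigoplus_{Q\in\mathcal Q_0}\Big(\sum_{E>Q}V_E\Big).$$
By (2) and (1) with $i=0$, the right side has dimension at most $t/n_0$. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* We prove the inequality by induction on $r$. For $r=0$, both sides equal $1$. For $r\ge1$, put $M=M_r$ and $P=M_1\cap\dots\cap M_{r-1}$, with $P=H$ if $r=1$. Then $|P|=p$ and $H=P\times M$. Put $N=KM$ and $L=C_K(P)$, so that $C_N(P)=LM$.

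The groups $M_i\cap M$ with $i<r$ are hyperplanes of $M$ with trivial intersection. Since $M_i=P(M_i\cap M)$, we have $C_L(M_i\cap M)=C_K(M_i)$. Also $C_L(M)=C_K(H)$. So induction gives
$$b(LM)\ge|L:C_K(H)|\prod_{i<r}\Big(1-\frac1{n(M_i)}\Big).$$
The $|K:L|$ conjugates of $P$ all lie in $\mathcal P$, so $s\ge|K:L|\,b(LM)$. Proposition 3 now yields
$$b(KH)\ \ge\ \Big(1-\frac1{n(M_r)}\Big)|K:L|\,b(LM)\ \ge\ |K:C_K(H)|\prod_{i=1}^r\Big(1-\frac1{n(M_i)}\Big).$$

For the last assertion (compare [HI, Lemma 3.1] and [D, Proposition 2.3]), suppose that the action is faithful and $r\ge1$. Let $I$ be the intersection of all active hyperplanes, with $I=H$ if there are none. Then $I$ centralizes $C_K(M')$ for every hyperplane $M'$, whether active or not. By Lemma 1, $I$ centralizes $K$, so $I=1$. By linear algebra, some $r$ active hyperplanes already have trivial intersection. ∎

*Proof of Theorem A.* This is Quillen's reduction. Let $K=O_{p'}(G)$, and let $H\le G$ be elementary abelian of order $p^r$. By (F3), $C_H(K)\le H\cap K=1$, so $H$ acts faithfully on $K$. By Theorem B, the subcomplex $\mathcal A(KH)$ of $\mathcal A(G)$ carries a nonzero rational $(r-1)$-cycle. Clearing denominators gives a nonzero integral cycle.

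Since $\mathcal A(G)$ has dimension $r-1$, the group $\widetilde H_{r-1}(\mathcal A(G);\mathbb Z)$ is the group of integral $(r-1)$-cycles. It is therefore a nonzero free abelian group. By the universal coefficient theorem, its tensor product with $\Lambda$ embeds in $\widetilde H_{r-1}(\mathcal A(G);\Lambda)$. So the latter group is nonzero. ∎

**Remark.** The bound in Theorem B is sharp. Let $K\rtimes H$ be a direct product of $r$ groups $K_i\rtimes C_p$, where the $i$-th factor has $n_i$ Sylow $p$-subgroups. By [Q, Proposition 2.6], $\mathcal A(KH)$ is homotopy equivalent to a join of discrete sets of sizes $n_1,\dots,n_r$. Hence $b(KH)=\prod_i(n_i-1)$, which equals the bound for the coordinate hyperplanes.

In general, $n(M)$ is the number of Sylow $p$-subgroups of $C_K(M)H$, so $n(M)\geq p+1$ when $M$ is active. Every faithful action therefore satisfies
$$b(KH)\ \ge\ \Big(\frac p{p+1}\Big)^r\,|\mathrm{Syl}_p(KH)|.$$
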